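\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remarks}
\newtheorem{nota}[prop]{Notation}
\numberwithin{equation}{prop}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\NP}{NP}

\begin{document}

\title{On the pure locus of a morphism of finite type}
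\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a field and $R\to S$ a homomorphism of finitely generated $k$-algebras. Its pure locus is the set of primes of $R$ at which it is universally injective. We show that this locus need not be open in characteristic zero, even when $R$ is a polynomial ring and $S$ is a factorial hypersurface. Over $\Q$, its complement is always a recursively enumerable union of closed subsets. We prove that every such union in $\A^r_\Q$ occurs, for a suitable algebra over a polynomial ring in $r+3$ variables. We also prove that no algorithm decides whether $\Q[x,y,z]$ is a pure subring, or a direct summand, of a given finitely generated algebra. Over any field, the pure locus is open when $\dim R\le 2$, and need not be open when $\dim R=3$.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $R$ be a noetherian ring and $S$ a finitely generated $R$-algebra. The map $R\to S$ is \emph{pure} if $M\to M\otimes_RS$ is injective for every $R$-module $M$. This holds if $S$ is faithfully flat, or if $R$ is a direct summand of $S$, as in the theorem of Hochster and Roberts on rings of invariants \cite{HR74}. Pure maps are exactly the effective descent morphisms for modules (see \cite{Oli70,Mes00}). Write $\NP(S/R)$ for the set of primes $\p$ of $R$ such that $R_\p\to S_\p$ is not pure. It is closed when $S$ is finite over $R$, because purity then amounts to splitting. It is also closed when $S$ is flat over $R$, being the complement of the image of $\Spec S$. In general $S$ is an increasing union of finite $R$-modules $S_n$, and
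\[
(*)\hspace{1cm}\NP(S/R)=\bigcup_{n\in\N}V(\tau_n),
\]
where $\tau_n$ is the ideal of values at $1$ of the linear forms on $S_n$.

The question studied here is whether this union is stationary. In other words, does purity spread from a point to a neighbourhood? For the Frobenius map, Hochster and Yao \cite{HY25} proved openness of the pure locus for a large class of excellent rings. For morphisms of finite type we know of two earlier sources of failure, and both depend on positive characteristic. The inclusion in $\Z[X_{ij}]$ of the ring generated by the maximal minors of a generic $2\times3$ matrix is pure over $\Q$, but is not pure modulo any prime (see \cite{HJPS23}). In characteristic $2$, one can take the counterexample of Brenner and Monsky \cite{BM10} to the localization of tight closure, and view its forcing algebra over a Noether normalization. Bhatt and Ma \cite{BhM26} have recently shown that the support of a local cohomology module need not be closed. That is a different question, since purity depends on the vanishing of one distinguished class. To our knowledge, the case of varieties in characteristic zero had remained open, as had the existence of an algorithm testing purity.

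We answer both questions in the negative, and show that $(*)$ can be as complicated as computability allows. Let $k$ be a field of characteristic zero, $(F_i)_{i\in\N}$ a computable sequence of finite subsets of $\Z[t_1,\dots,t_r]$, and $R=k[t_1,\dots,t_r,x,y,z]$. Our main theorem (\ref{main}) gives a finitely generated $R$-algebra $S$ such that
\[
\NP(S/R)=\Big(\bigcup_{i\in\N}V(F_i)\Big)\times\{0\}\ \subset\ \A^r_k\times\A^3_k .
\]
For instance, purity can fail exactly at the points $t=0,1,2,\dots$ of a line in $\A^4_k$. The construction is effective, so purity over the fixed ring $\Q[x,y,z]$ is undecidable (\ref{undec}). In arbitrary characteristic the same results hold with $k[x,y,\varepsilon]/(\varepsilon^2)$ in place of $k[x,y,z]$.

\bigskip

The paper is organized as follows. The first chapter recalls the criteria for purity that we need, and proves that the pure locus is open over a base of dimension at most two. The second chapter is linear algebra. We consider quotients $M/(M_1+M_2)$, where $M$ is finite over each of two commuting polynomial rings and $M_i$ is a submodule over the $i$-th one. Using Conway's arithmetic coding of counter machines \cite{Con72}, we show that linear forms on these quotients can express any computable system of linear equations. The last chapter turns such a quotient into a finitely generated algebra. To reach a regular base, we use an infinitesimal translate of the hypersurface of Roberts \cite{Rob94}, which was introduced to study Hochster's solid closure \cite{Hoc94}. We end with the applications to openness and decidability, and with the reduction to factorial hypersurfaces.

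\section*{Notation}

Rings are commutative and $0\in\N$. A finite module is a finitely generated one. If $\p$ is a prime of a noetherian ring $R$, we write $\widehat R_\p$ for the completion of $R_\p$ and $E_R(\p)$ for the injective hull of $R/\p$. A homomorphism $R\to S$ is \emph{split} if it has an $R$-linear retraction. If $N$ is a module over a ring $C$, then $C\ltimes N$ is the $C$-algebra $C\oplus N$ in which $N^2=0$. We write $M[x,y]$ for the module of polynomials with coefficients in $M$, and $t$ for a list of variables $t_1,\dots,t_r$, where $r=0$ is allowed.

In algorithmic statements, algebras over a prime field are given by generators and relations, and computable sequences are given by programs. We use freely that ideal membership, syzygies and elimination are computable by Gr\"obner bases.

\section{Preliminaries on purity}

\subsection{The pure locus}

In this section $R$ is a noetherian ring. The results are standard, and we include the short proofs.

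\begin{defi}
Let $M$ be an $R$-module and $\p\in\Spec R$. An element $m\in M$ is \emph{pure at} $\p$ if the map $R_\p\to M_\p$, $1\mapsto m$, remains injective after tensoring with any $R_\p$-module. For an $R$-algebra $S$, we say that $R\to S$ is pure at $\p$ if $1\in S$ is. The set $\NP(S/R)$ of primes at which this fails is stable under specialization. It is empty if and only if $R\to S$ is pure.
\end{defi}

\begin{lemm}\label{crit}
Put $E=E_R(\p)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $m$ is pure at $\p$;
\item[(b)] the map $E\to E\otimes_RM$, $e\mapsto e\otimes m$, is injective;
\item[(c)] there is an $R$-linear map $M\to\widehat R_\p$ sending $m$ to $1$.
\end{enumerate}
\end{lemm}

\begin{proof}
We may assume that $R$ is local with maximal ideal $\p$. Clearly (a) implies (b). Under (b), the identity of $E$ extends to a map $E\otimes_RM\to E$. This is a map $M\to\Hom_R(E,E)=\widehat R$ as in (c). Under (c), the composite $R\to M\to\widehat R$ is faithfully flat, hence pure, and (a) follows.
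\end{proof}

\begin{vide}\label{product}
Two nonzero submodules of $E_R(\p)$ have nonzero intersection. Criterion (b) therefore gives
\[
\NP((S\times S')/R)=\NP(S/R)\cap\NP(S'/R).
\]
For $x\in R$ we have $\NP(R[1/x]/R)=V(x)$.
\end{vide}

\begin{defi}
Let $k$ be a field. A subset $Z$ of $\A^r_k=\Spec k[t]$ is \emph{enumerable} if $Z=\bigcup_{i\in\N}V(F_i)$ for some computable sequence $(F_i)$ of finite subsets of $\Z[t]$.
\end{defi}

\begin{prop}\label{enum}
Let $S=R[s_1,\dots,s_l]$ be a finitely generated $R$-algebra. Let $S_n$ be the $R$-module spanned by the monomials of degree at most $n$ in the $s_i$, and put $\tau_n=\{\mu(1):\mu\in\Hom_R(S_n,R)\}$. Then $\NP(S/R)=\bigcup_nV(\tau_n)$. If $R$ is a polynomial ring over a prime field, this set is enumerable.
\end{prop}

\begin{proof}
Tensor products commute with filtered colimits, so $1\in S$ is pure at $\p$ if and only if $1\in S_n$ is pure at $\p$ for all $n$. As $S_n$ is finite, $\Hom_R(S_n,\widehat R_\p)=\Hom_R(S_n,R)\otimes_R\widehat R_\p$. By \ref{crit}(c), the element $1\in S_n$ is thus pure at $\p$ if and only if $\tau_n\not\subset\p$. Over a prime field one computes a presentation of $S_n$ by elimination, and then generators of $\tau_n$ by syzygies.
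\end{proof}

\begin{lemm}\label{hartogs}
Let $x,y\in R$. Let $L$ be an $R$-algebra which is a formal power series ring having the images of $x$ and $y$ as two of its variables. Let $N'\to N$ be an $R$-linear map which becomes bijective after inverting $x$, and also after inverting $y$. Then every $R$-linear map $N'\to L$ factors through $N$.
\end{lemm}

\begin{proof}
Such a map induces maps $N\to L[1/x]$ and $N\to L[1/y]$ which agree in $L[1/xy]$. In that ring, $L[1/x]\cap L[1/y]=L$.
\end{proof}

\subsection{Bases of dimension at most two}

This section is used only to show that the dimension in \ref{nonopen}(1) is optimal. The argument is an elementary case of the generic local duality of \cite{Smi18,HY25}.

\begin{prop}\label{heightone}
Let $R\to S$ be a homomorphism of finitely generated algebras over a field, which is pure at a prime $\p$ of height at most one. Then it is pure at every point of a nonempty open subset of $V(\p)$.
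\end{prop}

\begin{proof}
1) \emph{Reductions.} Choose $x\in\p$ such that $\p$ is minimal over $xR$. After inverting an element outside $\p$, we have $\sqrt{xR}=\p$. Lifting a Noether normalization of $R/\p$ gives a polynomial ring $\Lambda$ and a map $\Lambda\to R$ such that $\Lambda\to R/\p$ is finite and injective. The rings $R_n=R/x^nR$ are finite over $\Lambda$. We are free to invert finitely many nonzero elements of $\Lambda$, and do so without changing notation.

Choose $c\ge1$ such that $x$ acts injectively on $L=x^cR$. Then $x^nR/x^{n+1}R\simeq L/xL$ for $n\ge c$. We may therefore assume that all the $x^nR/x^{n+1}R$ are free over $\Lambda$. Put
\[
D_n=\Hom_\Lambda(R_n,\Lambda),\qquad D=\bigcup_nD_n,\qquad H=D\otimes_RS .
\]
Their formation commutes with localization of $\Lambda$. Let $\iota\colon D\to H$ be the canonical map.

\medskip
2) \emph{We may assume that $H$ is free over $\Lambda$.} The $x$-adic completion $\widehat L$ is finite free over $\Lambda[[x]]$. Consider the $R$-module $K=\Hom_{\Lambda[[x]]}(\widehat L,\Lambda[[x]])$. Taking the coefficient of $x^{-1}$ gives an $R$-linear isomorphism
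\[
K[1/x]/K\simeq\bigcup_j\Hom_\Lambda(L/x^jL,\Lambda)=D/D_c .
\]
Let $H_0$ be the image of $D_c\otimes_RS$ in $H$, and $U$ the image of $K\otimes_RS$ in $K[1/x]\otimes_RS$. Then $H/H_0\simeq U[1/x]/U$. This is the increasing union of the modules $x^{-j}U/U$, whose successive quotients are all isomorphic to $U/xU$. Both $H_0$ and $U/xU$ are finite $S$-modules, because $D_c$ and $K/xK$ are finite over $\Lambda$. By generic freeness \cite[Theorem 24.1]{Mat89}, we may assume that both are free over $\Lambda$. Then so is $H$.

\medskip
3) \emph{We may assume that $\iota|_{D_c}$ has a $\Lambda$-linear retraction.} For $n\ge1$, the ring $R_n\otimes_\Lambda\Frac\Lambda$ is artinian local, with maximal ideal generated by $\p$. Hence $D\otimes_\Lambda\Frac\Lambda$ is an $R_\p$-module, and $\iota\otimes\Frac\Lambda$ is injective by purity at $\p$. The finite free module $D_c$ maps into a finite free direct summand of $H$. Inverting a nonzero maximal minor of this map gives the retraction.

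\medskip
4) \emph{Conclusion.} Let $\q\in V(\p)$, let $\n$ be its inverse image in $\Lambda$, and put $E=E_\Lambda(\n)$. The $R$-module
\[
I=E\otimes_\Lambda D=\bigcup_n\Hom_\Lambda(R_n,E)
\]
is the $x$-power torsion submodule of the injective $R$-module $\Hom_\Lambda(R,E)$. It is therefore injective. By 3), the map $I\to I\otimes_RS$ is injective on $\Hom_\Lambda(R_c,E)$. This submodule is the kernel of $x^c$ on $I$, so it meets every nonzero submodule of $I$. Hence $I\to I\otimes_RS$ is injective.

Finally, $I$ contains $\Hom_\Lambda(R/\q,\Frac(\Lambda/\n))$. This is a nonzero vector space over $\Frac(R/\q)$, because the domain $R/\q$ is a finite extension of $\Lambda/\n$. So $E_R(\q)$ is a direct summand of $I$, and \ref{crit}(b) applies.
\end{proof}

\begin{coro}\label{dimtwo}
Let $R\to S$ be a homomorphism of finitely generated algebras over a field. If $\dim R\le2$, then $\NP(S/R)$ is closed.
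\end{coro}

\begin{proof}
The pure locus is stable under generization. If it contains $\p$, it contains a nonempty open subset of $V(\p)$. This is \ref{heightone} when $\p$ has height at most one, and otherwise $\p$ is maximal. A subset of $\Spec R$ with these two properties is open \cite[Theorem 24.2]{Mat89}.
\end{proof}

\section{Infinite linear systems}

In this chapter $\Lambda$ is a noetherian ring.

\subsection{Modules with two finite structures}

\begin{defi}\label{datum}
A \emph{datum} over $\Lambda$ consists of:
\begin{itemize}
\item a $\Lambda$-module $M$ with two commuting endomorphisms $a_1,a_2$, such that $M$ is finite over $\Lambda[a_1]$ and also finite over $\Lambda[a_2]$;
\item a $\Lambda[a_1]$-submodule $M_1\subset M$ and a $\Lambda[a_2]$-submodule $M_2\subset M$;
\item an element $m\in M$.
\end{itemize}
A \emph{solution} of the datum in a $\Lambda$-algebra $\Lambda'$ is a $\Lambda$-linear map $\lambda\colon M\to\Lambda'$ with $\lambda(M_1+M_2)=0$ and $\lambda(m)=1$.
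\end{defi}

In general neither $a_1$ nor $a_2$ acts on $M/(M_1+M_2)$, so generic freeness does not apply to this quotient. The following example is already enough to produce a pure locus which is not open.

\begin{exam}\label{qexample}
Let $\Lambda=k[q,q^{-1}]$, where $k$ is a field. Take $M=\Lambda[u]^2$, $m=(1,0)$, and
\[
a_1(g,f)=(ug,uf),\qquad a_2(g,f)=(qug,uf).
\]
Let $M_1$ be generated over $\Lambda[a_1]$ by $(u-1,1)$, and $M_2$ over $\Lambda[a_2]$ by $(qu,1)$. Over $\Lambda$ they are spanned by the elements $(u^{n+1}-u^n,u^n)$ and $(q^{n+1}u^{n+1},u^n)$ respectively. A solution is thus determined by the values $\lambda_n=\lambda(u^n,0)$, subject to
\[
\lambda_0=1,\qquad (1-q^{n+1})\lambda_{n+1}=\lambda_n\quad(n\ge0).
\]
It exists in $\Lambda'$ if and only if $1-q^n$ is invertible in $\Lambda'$ for every $n\ge1$.
\end{exam}

\subsection{Equations along arithmetic progressions}

\begin{defi}
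Let $\Sigma$ be a finite set, and consider unknowns $e_s(n)$ indexed by $s\in\Sigma$ and $n\ge1$. An \emph{arithmetic system} over $\Lambda$ consists of one equation $e_{s_0}(1)=1$, called the normalization, and of finitely many families of equations
\begin{equation}\label{family}
\sum_{j\in J}c_j\,e_{s_j}(\alpha_jn+\beta_j)=0\qquad\text{for all }n\ge0 .
\end{equation}
Here $J$ is a finite set, $c_j\in\Lambda$, $s_j\in\Sigma$, and $\alpha_j,\beta_j$ are positive integers.
\end{defi}

\begin{lemm}\label{arith}
To an arithmetic system over $\Lambda$ one can attach, explicitly, a datum over $\Lambda$ which has the same solutions in every $\Lambda$-algebra.
\end{lemm}

\begin{proof}
Take the index sets $J$ of the different families to be disjoint, and let $\alpha\ge1$ be a common multiple of all the $\alpha_j$. Let $M$ be the free $\Lambda$-module on the symbols $e_s(n)$, $n\ge1$, and on new symbols $g_j(n)$, $n\ge0$. Let $a_2$ replace $n$ by $n+1$ in every symbol, and put
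\[
a_1e_s(n)=e_s(n+\alpha),\qquad a_1g_j(n)=g_j(n+\alpha/\alpha_j).
\]
Thus $M$ is a finite direct sum of copies of $\Lambda[u]$. On each copy $a_2$ acts by $u$, and $a_1$ by a positive power of $u$. In particular $a_1$ and $a_2$ commute, and $M$ is finite over each of $\Lambda[a_1]$ and $\Lambda[a_2]$.

Let $M_1$ be the span of the elements $g_j(n)-e_{s_j}(\alpha_jn+\beta_j)$. It is stable under $a_1$. Let $M_2$ be the span of the elements $\sum_{j\in J}c_jg_j(n)$, for all the families and all $n\ge0$. It is stable under $a_2$. Put $m=e_{s_0}(1)$. A linear form killing $M_1$ is freely determined by its values on the $e_s(n)$. It kills $M_2$ exactly when these values satisfy \eqref{family}.
\end{proof}

\subsection{Counter machines}

\begin{vide}[Reminder]\label{minsky}
A \emph{counter machine} has $d$ registers, each holding an element of $\N$, and a finite set of states, one of which is the halting state. Every other state $s$ carries one instruction, of one of two kinds:
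\begin{enumerate}
\item[(i)] add $1$ to register $l$ and go to state $s'$;
\item[(ii)] if register $l$ is nonzero, subtract $1$ from it and go to state $s'$; otherwise go to state $s''$.
\end{enumerate}
Every computable function $\varphi\colon\N\to\N$ is computed by a counter machine, which can be found from a program for $\varphi$ \cite[Chapter 11]{Min67}. By adding loops which empty registers, we may assume the following: started in its initial state with contents $(i,i_2,\dots,i_d)$, the machine halts with contents $(\varphi(i),0,\dots,0)$, whatever $i_2,\dots,i_d$ may be.
\end{vide}

\begin{prop}\label{universal}
Let $(F_i)_{i\in\N}$ be a computable sequence of finite subsets of $\Z[t]$. One can construct an arithmetic system over $\Z[t]$ which has a solution in a $\Z[t]$-algebra $\Lambda'$ if and only if every $F_i$ generates the unit ideal of $\Lambda'$.
\end{prop}

\begin{proof}
1) \emph{A normal form.} The condition on $\Lambda'$ says that the equations $\sum_{f\in F_i}f\,w_{i,f}=1$, $i\in\N$, have a solution $(w_{i,f})$ in $\Lambda'$. Introduce two unknowns $h_0,h_1$, subject to $h_0=0$ and $h_1=1$. Each left-hand side is obtained from $h_0$ and the $w_{i,f}$ by additions, subtractions and multiplications by the variables $t_l$. Give a new unknown to each intermediate result. The $i$-th equation is then replaced by a finite nonempty list of equations of the forms $h+h'=h''$ and $t_lh=h''$, the last of which reads $h+h_0=h_1$.

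Put $(c_1,\dots,c_{r+3})=(t_1,\dots,t_r,1,1,-1)$. Filling the unused places with $h_0$, we can write each of these equations as $\sum_lc_lh_{j_l}=0$. Number the unknowns and the equations in order of appearance. We obtain computable functions $\varphi_1,\dots,\varphi_{r+3}\colon\N\to\N$ such that our condition is the solvability in $\Lambda'$ of
\begin{equation}\label{normal}
h_0=0,\qquad h_1=1,\qquad\sum_{l=1}^{r+3}c_l\,h_{\varphi_l(i)}=0\quad(i\in\N).
\end{equation}

\medskip
2) \emph{The arithmetic system.} Take machines as in \ref{minsky} for $\varphi_1,\dots,\varphi_{r+3}$ and for the constant functions $0$ and $1$. We arrange that they have the same $d$ registers and the same halting state $s_{\mathrm{halt}}$, and no other state in common. Denote their initial states by $s_1,\dots,s_{r+3},s_{\mathrm{zero}},s_{\mathrm{one}}$, and the set of all states by $\Sigma$.

Let $p_1=2,p_2,\dots,p_d$ be the first $d$ primes. As in \cite{Con72}, an integer $n\ge1$ stands for the contents $(v_{p_1}(n),\dots,v_{p_d}(n))$. For an instruction of kind (i) at $s$, we impose
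\[
e_s(n)=e_{s'}(p_ln)\quad(n\ge1).
\]
For an instruction of kind (ii), we impose
\[
e_s(p_ln)=e_{s'}(n)\quad(n\ge1),\qquad
e_s(p_ln+\beta)=e_{s''}(p_ln+\beta)\quad(n\ge0,\ 0<\beta<p_l).
\]
Together these say that $e_s(n)$ is constant along every run. We add
\begin{equation}\label{anchors}
\sum_{l=1}^{r+3}c_l\,e_{s_l}(n)=0,\qquad e_{s_{\mathrm{zero}}}(n)=0,\qquad e_{s_{\mathrm{one}}}(n)=e_{s_{\mathrm{one}}}(n+1)\qquad(n\ge1),
\end{equation}
and the normalization $e_{s_{\mathrm{one}}}(1)=1$. After a shift of $n$, all these families have the form \eqref{family}.

\medskip
3) \emph{Comparison of the solutions.} Given a solution of the arithmetic system, put $h_j=e_{s_{\mathrm{halt}}}(2^j)$. Following the runs gives
\[
e_{s_l}(2^i)=h_{\varphi_l(i)},\qquad e_{s_{\mathrm{zero}}}(1)=h_0,\qquad e_{s_{\mathrm{one}}}(1)=h_1 .
\]
So $(h_j)$ solves \eqref{normal}.

Conversely, let $(h_j)$ solve \eqref{normal}. Put $e_s(n)=h_j$ if the run starting from $(s,n)$ halts with $j$ in its first register, and $e_s(n)=0$ if it never halts. This function is constant along runs. Moreover $e_{s_l}(n)=h_{\varphi_l(v_2(n))}$, $e_{s_{\mathrm{zero}}}(n)=0$ and $e_{s_{\mathrm{one}}}(n)=1$ for all $n\ge1$. Hence \eqref{anchors} and the normalization hold.
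\end{proof}

\section{Algebras with prescribed pure locus}

\subsection{The algebra attached to a datum}

We fix a datum $(M,a_1,a_2,M_1,M_2,m)$ over a noetherian ring $\Lambda$.

\begin{nota}\label{constr}
The polynomial ring $C=\Lambda[x,y,X_1,X_2]$ acts on $M[x,y]$, with $X_1$ acting as $xa_1$ and $X_2$ as $ya_2$. Put
\[
N=xM_1[x,y]+yM_2[x,y]+xyM[x,y].
\]
This is a $C$-submodule. Indeed $X_1$ preserves the first and third terms and sends the second into the third, and symmetrically for $X_2$.

Choose finite sets $G_i$ generating $M_i$ over $\Lambda[a_i]$. Choose also a finite set $G$ containing $m$ which generates $M$ over $\Lambda[a_1]$ as well as over $\Lambda[a_2]$. Let $N'\subset N$ be the $C$-submodule generated by $xG_1\cup yG_2\cup xyG$. We put
\[
B=C\ltimes N',\qquad\widetilde B=C\ltimes N,\qquad b=xy\,m\in N'.
\]
The $\Lambda$-algebra $B$ is finitely generated. In $\widetilde B$ we have $bN=0$, and in particular $b^2=0$.
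\end{nota}

\begin{lemm}\label{loc}
The inclusion $B\subset\widetilde B$ becomes an equality after inverting $x$, and also after inverting $y$.
\end{lemm}

\begin{proof}
The $\Lambda[x^{\pm1},y]$-module $N'[1/x]$ is stable under $a_1=X_1/x$ and contains $G_1$ and $yG$. So it contains $M_1$ and $yM$, which generate $N[1/x]$. The case of $y$ is symmetric.
\end{proof}

\begin{vide}\label{mu}
Let $\lambda$ be a solution of the datum in a $\Lambda$-algebra $\Lambda'$. Applied to coefficients, it gives a map $M[x,y]\to\Lambda'[x,y]$, which sends $N$ into $xy\Lambda'[x,y]$. We define a $\Lambda[x,y]$-linear map
\[
\mu_\lambda\colon B\to\Lambda'[x,y]
\]
to be $0$ on $C$ and $(xy)^{-1}\lambda$ on $N'$. Thus $\mu_\lambda(1)=0$ and $\mu_\lambda(b)=1$.
\end{vide}

\begin{prop}\label{singular}
Let $R=\Lambda[x,y,\varepsilon]/(\varepsilon^2)$, and view $B$ as an $R$-algebra through $\varepsilon\mapsto b$. For $\p\in\Spec\Lambda$, the map $R\to B$ is pure at $(\p,x,y,\varepsilon)$ if and only if the datum has a solution in $\widehat\Lambda_\p$. If the datum has a solution in $\Lambda$, then $R\to B$ is split.
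\end{prop}

\begin{proof}
Let $\lambda$ be a solution in $\Lambda'$, and define $\nu\colon B\to\Lambda'\otimes_\Lambda R$ by $\nu(s)=\mu_\lambda(bs)+\varepsilon\mu_\lambda(s)$. Then $\nu(bs)=\varepsilon\nu(s)$, so $\nu$ is $R$-linear, and $\nu(1)=1$. For $\Lambda'=\Lambda$ this is a splitting. For $\Lambda'=\widehat\Lambda_\p$ it gives purity, by \ref{crit}(c).

Conversely, assume purity at $(\p,x,y,\varepsilon)$. There is then an $R$-linear map
\[
\nu\colon B\to\widehat\Lambda_\p[[x,y]]\oplus\varepsilon\,\widehat\Lambda_\p[[x,y]]
\]
with $\nu(1)=1$, so that $\nu(b)=\varepsilon$. Let $\mu$ be the coefficient of $\varepsilon$ in $\nu$. It is $\Lambda[x,y]$-linear, and it extends to $\widetilde B$ by \ref{hartogs} and \ref{loc}. For $v\in M$, let $\lambda(v)$ be the constant term of $\mu(xy\,v)$. Then $\lambda(m)=1$. If $v\in M_1$, then $xv\in N$ and $\mu(xy\,v)=y\mu(xv)$, so $\lambda(v)=0$. Likewise $\lambda(M_2)=0$.
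\end{proof}

\subsection{A linear form on the hypersurface of Roberts}

\begin{nota}
Put $P=\Q[x_1,x_2,x_3]$ and
\[
W=P[T_1,T_2,T_3]\big/\big(x_1^3T_1+x_2^3T_2+x_3^3T_3-x_1^2x_2^2x_3^2\big).
\]
The map $P\to W$ is not pure. Roberts \cite{Rob94} proved that nevertheless $H^3_{(x_1,x_2,x_3)}(W)\ne0$. We need the following dual form of his computation, with a prescribed value at $1$.
\end{nota}

\begin{lemm}\label{roberts}
There is a $P$-linear map $\rho\colon W\to P$ with $\rho(1)=x_1$.
\end{lemm}

\begin{proof}
Put $f_i=x_i^3$ and $h=(x_1x_2x_3)^2$. Consider the operator $D=\sum_if_i\,\partial/\partial\xi_i$ on $P[\xi_1,\xi_2,\xi_3]$. To give a $P$-linear form $\rho$ on $P[T_1,T_2,T_3]$ is to give the polynomials
\[
\phi_n=\sum_{|\alpha|=n}\rho(T^\alpha)\,\xi^\alpha/\alpha!\qquad(n\ge0),
\]
where $\phi_n$ is homogeneous of degree $n$ in $\xi$. The form factors through $W$ if and only if $D\phi_{n+1}=h\phi_n$ for all $n$. We take $\phi_0=x_1$ and look for $\phi_n$ of degree $3n+1$ in $x$. By induction, it suffices to show that every polynomial of bidegree $(3n+7,n)$ in $(x,\xi)$ is the image under $D$ of a polynomial of bidegree $(3n+4,n+1)$.

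The ring $P[\xi]$ is free over $\Q[f,\xi]$ on the monomials $x^\beta$ with $0\le\beta_i\le2$, and $D$ commutes with multiplication by these monomials. In bidegree $(3n+7,n)$, the coefficient of $x^\beta$ has bidegree $(j,n)$ in $(f,\xi)$, where $3j=3n+7-|\beta|$. Since $|\beta|\le6$, we have $j>n$.

Let $D'=\sum_i\xi_i\,\partial/\partial f_i$. On polynomials of bidegree $(j,n)$ in $(f,\xi)$, the commutator $[D,D']$ is multiplication by $j-n$. So $D$ and $D'$ define a representation of $\mathfrak{sl}_2(\Q)$ on the finite-dimensional space of forms of total degree $j+n$ in $(f,\xi)$. The part of bidegree $(j,n)$ is its weight space of weight $j-n>0$. In a finite-dimensional representation of $\mathfrak{sl}_2(\Q)$, the raising operator maps the space of weight $w-2$ onto that of weight $w$ whenever $w>0$. This gives the required preimage.
\end{proof}

\subsection{The case of a polynomial base}

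\begin{nota}\label{defS}
We keep the notation of \ref{constr}, and assume that $\Lambda$ contains $\Q$. Put $R=\Lambda[x,y,z]$ and
\begin{equation}\label{relation}
S=B[z,T_1,T_2,T_3]\big/\big((x+b)^3T_1+y^3T_2+z^3T_3-(x+b)^2y^2z^2\big).
\end{equation}
This is a finitely generated $R$-algebra. Equivalently, $S=B[z]\otimes_PW$, where $P\to B[z]$ sends $(x_1,x_2,x_3)$ to $(x+b,y,z)$. We define $\widetilde S$ in the same way, with $\widetilde B$ in place of $B$.
\end{nota}

\begin{prop}\label{regular}
For $\p\in\Spec\Lambda$, the map $R\to S$ is pure at $(\p,x,y,z)$ if and only if the datum has a solution in $\widehat\Lambda_\p$. If the datum has a solution in $\Lambda$, then $R\to S$ is split.
\end{prop}

\begin{proof}
1) \emph{From a solution to a linear form.} Let $\lambda$ be a solution in $\Lambda'$. Extend $\mu_\lambda$ coefficientwise to $B[z]$, and consider the $R$-linear composite
\[
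S=B[z]\otimes_PW\xrightarrow{\ \mathrm{id}\otimes\rho\ }B[z]\xrightarrow{\ \mu_\lambda\ }\Lambda'[x,y,z].
\]
By \ref{roberts} and \ref{mu}, it sends $1$ to $\mu_\lambda(x+b)=1$. For $\Lambda'=\Lambda$ it is a splitting. For $\Lambda'=\widehat\Lambda_\p$ it gives purity, by \ref{crit}(c).

\medskip
2) \emph{Two constraints on a linear form.} Conversely, assume purity at $(\p,x,y,z)$, and put $L=\widehat\Lambda_\p[[x,y,z]]$. There is an $R$-linear map $\nu\colon S\to L$ with $\nu(1)=1$. By \ref{loc}, the map $S\to\widetilde S$ becomes bijective after inverting $x$, and also after inverting $y$. By \ref{hartogs}, we may regard $\nu$ as defined on $\widetilde S$.

Let $w\in N$. Since $(x+b)w=xw$, multiplying the relation in \eqref{relation} by $w$ gives $x^2y^2z^2w\in(x^3,y^3,z^3)\widetilde S$. Hence $x^2y^2z^2\nu(w)\in(x^3,y^3,z^3)L$. Looking at the coefficient of $x^2y^2z^2$, we find:
\begin{equation}\label{cone}
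\text{for every $w\in N$, the constant term of $\nu(w)$ is zero.}
\end{equation}
Next, multiply the relation by $(x-b)^3$. Since $(x+b)(x-b)=x^2$, we get
\[
x^4y^2z^2(x-b)\in(x^6,y^3,z^3)\widetilde S .
\]
Hence $x^4y^2z^2(x-\nu(b))\in(x^6,y^3,z^3)L$. Looking at the coefficient of $x^5y^2z^2$, we find:
\begin{equation}\label{ctwo}
\text{the coefficient of the monomial $x$ in $\nu(b)$ is $1$.}
\end{equation}

\medskip
3) \emph{From the linear form to a solution.} For $v\in M$, let $\lambda(v)\in\widehat\Lambda_\p$ be the coefficient of the monomial $x$ in $\nu(xy\,v)$. The map $\lambda$ is $\Lambda$-linear, and $\lambda(m)=1$ by \eqref{ctwo}. If $v\in M_1$, then $\nu(xy\,v)=y\,\nu(xv)$, so $\lambda(v)=0$. If $v\in M_2$, then $\nu(xy\,v)=x\,\nu(yv)$. In this case $\lambda(v)$ is the constant term of $\nu(yv)$, which is zero by \eqref{cone}.
\end{proof}

\begin{theo}\label{main}
Let $k$ be a field and $Z\subset\A^r_k$ an enumerable subset.
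\begin{enumerate}
\item Let $R=k[t,x,y,\varepsilon]/(\varepsilon^2)$. There is a finitely generated $R$-algebra $S$ with $\NP(S/R)=Z\times\{0\}$.
\item Assume that $k$ has characteristic zero, and let $R=k[t,x,y,z]$. There is a finitely generated $R$-algebra $S$ with $\NP(S/R)=Z\times\{0\}$.
\end{enumerate}
Conversely, for $k=\Q$, every subset $Z\subset\A^r_\Q$ satisfying the conclusion of (2) is enumerable.
\end{theo}

\begin{proof}
Write $Z=\bigcup_iV(F_i)$ and put $\Lambda=k[t]$. By \ref{universal} and \ref{arith}, there is a datum over $\Lambda$ which has a solution in $\widehat\Lambda_\p$ if and only if no $F_i$ is contained in $\p$. This means that $\p\notin Z$.

By \ref{singular}, the non-pure locus of the algebra $B$ meets $V(x,y)$ exactly in $Z\times\{0\}$. By \ref{product}, the algebra $B\times R[1/x]\times R[1/y]$ satisfies (1). In the same way, by \ref{regular}, the product of the algebra \eqref{relation} with $R[1/x]\times R[1/y]\times R[1/z]$ satisfies (2). The converse follows from \ref{enum} by setting $x=y=z=0$.
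\end{proof}

\subsection{Applications to openness and decidability}

\begin{coro}\label{nonopen}
Let $k$ be a field.
\begin{enumerate}
\item There is a homomorphism $R\to S$ of finitely generated $k$-algebras, with $\dim R=3$, whose pure locus is not open. There is none with $\dim R\le2$.
\item If $k$ has characteristic zero, there is a finitely generated algebra over $k[t,x,y,z]$, with a single variable $t$, which fails to be pure exactly at the closed points $(n,0,0,0)$, $n\in\N$. In particular its pure locus is not open.
\end{enumerate}
\end{coro}

\begin{proof}
Apply \ref{main} with $r=1$, taking $F_i=\{t^{i+1}-1\}$ for (1) and $F_i=\{t-i\}$ for (2). In both cases $Z$ is an infinite set of closed points of the line, so it is not closed. The last assertion of (1) is \ref{dimtwo}.
\end{proof}

\begin{coro}\label{undec}
Let $R$ be the ring $\Q[x,y,z]$, or the ring $k[x,y,\varepsilon]/(\varepsilon^2)$ for a prime field $k$. No algorithm decides, from a presentation of a finitely generated $R$-algebra $S$, whether $R\to S$ is pure. The same holds with ``split'' in place of ``pure''.
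\end{coro}

\begin{proof}
Take $r=0$, and let $\Lambda$ be the prime field contained in $R$. Given a Turing machine, put $F_i=\{0\}$ if it halts within $i$ steps, and $F_i=\{1\}$ otherwise. The datum given by \ref{universal} and \ref{arith} has a solution in $\Lambda$ if and only if the machine never halts. Let $S$ be the algebra \eqref{relation} in the first case, and the algebra $B$ in the second. By \ref{regular} and \ref{singular}, the map $R\to S$ is split if the machine never halts, and is not pure at the origin if it halts.

It remains to compute a presentation of $S$ from the machine. The proof of \ref{arith} provides the sets $G_1,G_2,G$ of \ref{constr}: take the listed spanning elements of $M_1$, $M_2$ and $M$ with $n\le\alpha$. The module $M[x,y]$ is a finite direct sum of copies of $\Lambda[x,y,u]$. On each copy, $C$ acts through an explicit ring homomorphism $X_1\mapsto xu^\gamma$, $X_2\mapsto yu$. The $C$-linear relations between the generators of $N'$ are therefore computable, by elimination in each copy followed by an intersection. This gives presentations of $B$ and of $S$.
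\end{proof}

\begin{coro}
No algorithm decides, given three elements $x,y,z$ of a finitely generated $\Q$-algebra $S$, whether
\[
(xyz)^n\in(x^{n+1},y^{n+1},z^{n+1})S\qquad\text{for some }n\in\N .
\]
When such an $n$ exists, the least one is not bounded by any computable function of the data.
\end{coro}

\begin{proof}
Let $R=\Q[x,y,z]$. The injective hull of $R/(x,y,z)$ is the colimit of the modules $R/(x^{n+1},y^{n+1},z^{n+1})$ under multiplication by $xyz$. Its socle is the image of the first term. By \ref{crit}(b), the displayed condition says that $R\to S$ is not pure at the origin. This is undecidable by the proof of \ref{undec}. A computable bound on $n$ would reduce it to ideal membership.
\end{proof}

The algebras constructed so far have nilpotents. These can be removed at the cost of adding variables to the base.

\begin{lemm}\label{cayley}
Let $R$ be noetherian and $S=R[T]/(g_1,\dots,g_l)$, where $T$ is a finite list of variables. Put $R'=R[Y_1,\dots,Y_l]$ and $S'=R'[T]/(\sum_iY_ig_i)$. Then $R\to S$ is pure at $\p$ if and only if $R'\to S'$ is pure at $(\p,Y_1,\dots,Y_l)$. Moreover $R\to S$ is pure (resp.\ split) if and only if $R'\to S'$ is.
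\end{lemm}

\begin{proof}
The base change $R'\to S[Y]$ of $R\to S$ factors through $S'$. This gives all the direct implications.

Conversely, let $\nu\colon S'\to\widehat R_\p[[Y]]$ be $R'$-linear with $\nu(1)=1$. For $f\in R[T]$, let $\nu_0(f)$ be the constant term of $\nu(f)$. In the identity $\sum_jY_j\,\nu(fg_j)=0$, the coefficient of $Y_i$ is $\nu_0(fg_i)$. So $\nu_0$ factors through $S$, and $R\to S$ is pure at $\p$ by \ref{crit}(c). The same argument with $R[Y]$ in place of $\widehat R_\p[[Y]]$ treats splittings.
\end{proof}

\begin{coro}\label{hyper}
Let $k$ be a field of characteristic zero. There are a polynomial ring $R'$ over $k$ and a factorial domain $S'=R'[T]/(g)$ such that the pure locus of $R'\to S'$ is not open. For $k=\Q$, purity and splitting are undecidable for maps of this form.
\end{coro}

\begin{proof}
Start from a presentation of one of the algebras over a polynomial ring given by \ref{nonopen}(2) or \ref{undec}. Add three variables $U_1,U_2,U_3$ and the three equations $U_i=0$, and apply \ref{cayley}. Only factoriality remains to be checked.

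We have $g=Y_1U_1+Y_2U_2+Y_3U_3+g_0$, where $g_0$ involves none of these six variables. The polynomial $g$ has degree one in $Y_1$, with coprime coefficients, so it is irreducible. The same argument with $Y_2$ shows that $g-Y_1U_1$ is irreducible. Hence $S'$ is a domain in which $U_1$ is a prime element. Solving for $Y_1$ shows that $S'[1/U_1]$ is a localization of a polynomial ring. By Nagata's criterion \cite[Theorem 20.2]{Mat89}, a noetherian domain which becomes factorial after inverting a prime element is factorial.
\end{proof}

\begin{rema}
\begin{enumerate}
\item Counter machines are not needed for the failure of openness. Applying \ref{singular} or \ref{regular} to Example \ref{qexample} gives an algebra whose non-pure locus meets $\Spec k[q,q^{-1}]\times\{0\}$ exactly in the roots of unity.
\item Over a polynomial base, our construction needs three variables besides the parameters, and it needs characteristic zero in \ref{roberts}. It does not decide whether the pure locus is open over a polynomial ring of dimension three in characteristic zero. Nor does it decide whether purity is decidable over $\Q[x,y]$, or over a polynomial ring in positive characteristic.
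\end{enumerate}
\end{rema}

\end{document}
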